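\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}

\title{Parameters of split trianguline representations of $p$-adic fields in arbitrary dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colmez and Nakamura determined which extensions of two rank one $B$-pairs come from Galois representations. For every $p$-adic field $K$ and every $n$, we determine which $n$-tuples of characters are parameters of split trianguline representations of $\mathrm{Gal}(\bar K/K)$, up to a natural rearrangement inside blocks of dominant weight. We make no genericity assumption: critical weights, repeated characters and cyclotomic ratios are all allowed. The criterion also holds for each individual ordering outside an explicit exceptional set. On that set it can fail, and we list all failures for $n=3$.
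\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

\subsection{Background.}
Let $K$ be a finite extension of $\Q_p$ and let $E$ be a finite extension of $\Q_p$ containing the Galois closure of $K$. Berger \cite{Be} attaches a $B$-pair $W(V)$ to each $E$-representation $V$ of $G_K$. A $B$-pair of this form is called \'etale. The rank one $E$-$B$-pairs are the $W(\eta)$, for continuous characters $\eta:K^\times\to E^\times$. A triangulation of $W$ with parameter $\delta=(\delta_1,\dots,\delta_n)$ is a flag of saturated sub $B$-pairs $W_i$ with $W_i/W_{i-1}\cong W(\delta_i)$. We say that $\delta$ \emph{occurs} if some \'etale $E$-$B$-pair has such a triangulation.

For $n=2$, the \'etale extensions were found by Colmez \cite{Co} when $K=\Q_p$ and by Nakamura \cite[Lemma 3.1, Theorem 3.4]{Na} for all $K$. For larger $n$, triangulated objects with regular parameter form a smooth space \cite{Ch}. The Galois representations form an open subspace of it \cite{He}, which is the starting point for the study of the trianguline variety \cite{BHS,CMQ}. These results do not say above which parameters the open subspace is non-empty. When the weights are integral and strictly decreasing, the representations are de Rham \cite[Proposition 2.3.4]{BC}. The question is then essentially the existence of an admissible filtration, which was settled by Fontaine--Rapoport \cite{FR} and Breuil--Schneider \cite{BS}.

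We treat arbitrary parameters. The main difficulty arises when some ratios $\delta_i/\delta_j$ are algebraic twists of the cyclotomic character. Successive extensions can then be obstructed, and the space of triangulated objects with given parameter can be reducible. So there is no generic extension on which to test the slope conditions.

\subsection{Contents of this article.}
Let $\Sigma$ be the set of embeddings $K\hookrightarrow E$ and let $d=[K:\Q_p]$. For a character $\eta$, let $w_\sigma(\eta)\in E$ be its generalized Hodge--Tate weight at $\sigma\in\Sigma$, and put
\[
u(\eta):=e_K\mathrm{val}_p(\eta(\pi_K)),\qquad a(\eta):=u(\eta)-\sum_\sigma w_\sigma(\eta).
\]
We call $\eta$ \emph{algebraic} if $\eta=\prod_\sigma\sigma^{k_\sigma}$ with $k_\sigma\in\Z$. We call it \emph{of cyclotomic type} if $\eta/\chi$ is algebraic, where $\chi$ is the cyclotomic character. In that case $a(\eta)=-d$. We call $\eta$ \emph{dominant} if $w_\sigma(\eta)\in\Z_{\geq1}$ for all $\sigma$. Put
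\[
U_m(\delta):=\sum_{i\leq m}u(\delta_i),\qquad
S^+:=\{\delta\mid U_m(\delta)\geq0\text{ for all }m,\ U_n(\delta)=0\}.
\]

An index $s<n$ is a \emph{boundary} of $\delta$ if $\delta_s/\delta_{s+1}$ is not dominant. Cutting $[1,n]$ after each boundary divides it into \emph{blocks}. A permutation $\tau$ preserving each block defines the \emph{rearrangement} $\delta^\tau$ by
\[
\delta^\tau_i:=\delta_{\tau(i)}\prod_\sigma\sigma^{w_\sigma(\delta_i/\delta_{\tau(i)})}.
\]
It has the same weights and blocks as $\delta$, and $a(\delta_i^\tau)=a(\delta_{\tau(i)})$. For crystalline representations this is the passage from one non-critical refinement to another. For $n=2$ compare \cite[Theorem 3.7]{Na}.

Inside a block the numbers $a(\delta_i)$ differ by rational numbers, so they can be compared. We call $\delta$ \emph{sorted} if they increase weakly along each block. We write $\delta^\flat$ for any sorted rearrangement of $\delta$. Our main result is the following.

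\begin{thm}[Theorem \ref{main}]\label{A}
For every $K$, every $n$ and every $n$-tuple $\delta$ of continuous characters, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] Some rearrangement of $\delta$ occurs.
\item[$(2)$] $\delta^\flat$ occurs.
\item[$(3)$] $\delta^\flat\in S^+$.
\item[$(4)$] Every rearrangement of $\delta$ lies in $S^+$.
\end{itemize}
\end{thm}

\begin{rem}
No extension of $E$ is needed. We also obtain the exact set of possible weights and slopes (Corollary \ref{num}), and the highest slope polygon when $\delta^\flat\notin S^+$ (Corollary \ref{poly}).
\end{rem}

It is natural to ask whether $\delta$ itself occurs under these conditions. A \emph{cyclotomic pair} is a pair $i<j$ such that $\delta_i/\delta_j$ is of cyclotomic type. It \emph{crosses} the boundary $s$ if $i\leq s<j$. Let $i_s$ be the last index at which $a(\delta_i)$ is maximal on the block of $s$. Let $j_s$ be the first index at which $a(\delta_j)$ is minimal on the block of $s+1$. We call $s$ \emph{bad} if some cyclotomic pair crosses it and $\delta_{i_s}/\delta_{j_s}$ is dominant. A sorted parameter has $(i_s,j_s)=(s,s+1)$, so it has no bad boundary.

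\begin{thm}[Theorem \ref{main}]\label{B}
If $\delta$ has no bad boundary, then $\delta$ occurs if and only if $\delta^\flat\in S^+$.
\end{thm}

For $n=2$ no boundary is bad. From $n=3$ on, the hypothesis cannot be dropped.

\begin{thm}[Theorem \ref{three}]\label{C}
Let $n=3$. Then $\delta$ occurs if and only if $\delta^\flat\in S^+$ and neither $\delta$ nor $(\delta_3^{-1},\delta_2^{-1},\delta_1^{-1})$ satisfies all of the following conditions.
\begin{itemize}
\item[$\mathrm{(i)}$] $\delta_1/\delta_2$ and $\delta_1/\delta_3$ are dominant.
\item[$\mathrm{(ii)}$] $\delta_2/\delta_3$ is of cyclotomic type, and $w_\sigma(\delta_2/\delta_3)\leq0$ for exactly one $\sigma$.
\item[$\mathrm{(iii)}$] $u(\delta_1)>\sum_\sigma\max\{w_\sigma(\delta_1/\delta_2),w_\sigma(\delta_1/\delta_3)\}$.
\end{itemize}
\end{thm}

\begin{rem}
For $n\geq4$ we do not decide in general whether an individual ordering with a bad boundary occurs. Proposition \ref{four} shows that the answer is not a system of linear inequalities in the slopes. Already for $n=4$, with the weights and the algebraic and cyclotomic ratios fixed, the slopes which occur do not form a convex set.
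\end{rem}

The proofs take four steps, one in each of sections 1 to 4.
\begin{itemize}
\item[Step 1:] We translate $B$-pairs into linear algebra and put the obstructions in a quadratic normal form.
\item[Step 2:] We find the sub $B$-pairs which are always present. They give the inequalities.
\item[Step 3:] We solve the obstruction equations by an \'etale object. This is the main step. Linear programming duality gives an integer height function on $[1,n]$. The extension classes needed for the slope conditions join indices $i<j$ along which the height drops, while the height never drops along a cyclotomic pair.
\item[Step 4:] We find the parameters of de Rham representations, for every ordering (Theorem \ref{dR}), and use this to study bad boundaries.
\end{itemize}
Step 1 uses Fontaine's theory of $B_{\dR}$-representations in the way it is used in \cite{BHS}. Our normal form is modelled on the successive approximation of a Demushkin relation \cite{La}. The use of generic filtrations, and of a single Jordan block to make the set of subobjects finite, comes from the work on admissible filtrations \cite{FR,BS}.

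\subsection*{Notation.}
$\pi_K$ is a uniformizer of $K$, $e_K$ is the absolute ramification index, and $\mathrm{val}_p(p)=1$. We follow the conventions of \cite{Na}. Thus $\chi=N_{K/\Q_p}|N_{K/\Q_p}|$ has all weights $1$. The character $\sigma$ has weight $1$ at $\sigma$, weight $0$ elsewhere, and $u(\sigma)=1$. All $B$-pairs have coefficients in $E$. For $J\subset[1,n]$, $\one_J\in\R^n$ is its indicator vector, and $x(J):=\sum_{j\in J}x_j$ for $x\in\R^n$. We write $J'\leq J$ if $|J'|=|J|$ and $|J'\cap[1,m]|\geq|J\cap[1,m]|$ for all $m$. Equivalently, there is a bijection $j\mapsto j'$ from $J\setminus J'$ to $J'\setminus J$ with $j'<j$. The matrix units are denoted by $e_{ij}$.

\section{$B$-pairs and filtered representations of a quiver.}

\subsection{Review of $B$-pairs.}
A $B$-pair $W=(W_e,W^+_{\dR})$ consists of a finite free $B_e\otimes_{\Q_p}E$-module $W_e$ with a continuous semi-linear $G_K$-action and a lattice in $W_{\dR}=B_{\dR}\otimes_{B_e}W_e$ stable by $G_K$ and $E$. Both $W_{\dR}$ and $W_{\dR}^+$ are sums of components indexed by $\Sigma$. We use the following known facts.

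\begin{itemize}
\item[(B1)] The modules $W_e$ form an abelian category. The map $W'\mapsto W'_e$ is a bijection from the saturated sub $B$-pairs of $W$ to the subobjects of $W_e$ \cite[Lemmas 1.10, 1.14]{Na}.

\item[(B2)] A rank one $B$-pair is $W(\eta)$ for a unique $\eta$. The space $\Hom(W_e(\eta),W_e(\eta'))$ is $E$ if $\eta/\eta'$ is algebraic, and is $0$ otherwise \cite[Theorem 1.45, \S2.3]{Na}.

\item[(B3)] If $\det W\cong W(\eta)$, put $u(W):=u(\eta)$. Then $W$ is \'etale if and only if $u(W)=0$ and $u(W')\geq0$ for every saturated $W'\subset W$. This follows from Kedlaya's slope filtration theorem; see \cite[Theorems 1.37, 1.40]{Na}.

\item[(B4)] Liu's cohomology \cite{Li}, \cite[\S2.2, \S2.3]{Na} is a $\delta$-functor vanishing in degrees $>2$, and $\HH^0$, $\HH^1$ compute $\Hom$ and $\Ext^1$. The Euler characteristic is $-d\,\mathrm{rank}\,W$, and $\HH^2(W)$ is dual to $\HH^0(W^\vee(\chi))$. The space $\HH^2(W(\eta))$ has dimension one if $\eta$ is dominant and of cyclotomic type, and is zero otherwise. In degrees $0$ and $1$ this is the Galois cohomology of the complex $W_e\oplus W^+_{\dR}\to W_{\dR}$.

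\item[(B5)] Let $i=0,1$. By Tate's calculation, $\HH^i(G_K,W_{\dR}(\eta)_\sigma)$ has dimension one if $w_\sigma(\eta)\in\Z$ and is zero otherwise. The space $\HH^i(G_K,W^+_{\dR}(\eta)_\sigma)$ maps isomorphically to it if $w_\sigma(\eta)\in\Z_{\leq0}$ and is zero otherwise.

\item[(B6)] A $B_{\dR}$-representation is almost de Rham if its Sen weights are integers. Fontaine's functor $D_{\mathrm{pdR}}$ is an exact equivalence from these to finite dimensional $K$-spaces with a nilpotent endomorphism $\nu$. The de Rham representations are those with $\nu=0$. Stable lattices correspond functorially to $\nu$-stable filtrations, compatibly with subobjects and quotients, and the jumps are the negatives of the Sen weights. See \cite{Fo} and \cite[\S3.1, \S3.2]{BHS}.
\end{itemize}

Let $X$ be the group of characters modulo algebraic characters. The class $\epsilon$ of $\chi$ has infinite order. A class $c$ has weights $w_\sigma(c)\in E/\Z$. We write $c\sim_\sigma c'$ if $w_\sigma(c)=w_\sigma(c')$, and $c\sim c'$ if this holds for all $\sigma$. Put $S_c:=W_e(\eta)$ for $\eta\in c$. Fix a finite set $\mathcal X\subset X$, and let $\mathcal C$ be the abelian category of successive extensions of the simple objects $S_c$ with $c\in\mathcal X$.

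\begin{lemma}\label{latt}
For $\sigma\in\Sigma$ and $\kappa\in E/\Z$ there is an exact functor $D_{\sigma,\kappa}$ from $\mathcal C$ to $E$-spaces with a nilpotent endomorphism $\nu_\sigma$, with the following properties.
\begin{itemize}
\item[$(1)$] $D_{\sigma,\kappa}(S_c)$ has dimension one if $w_\sigma(c)=\kappa$, and is zero otherwise.
\item[$(2)$] The $B$-pairs with $W_e\in\mathcal C$ are equivalent to the objects $M\in\mathcal C$ equipped with a finite increasing $\nu_\sigma$-stable filtration $(\Fil_{\sigma,\ell})_{\ell\in\kappa}$ on each $D_{\sigma,\kappa}(M)$.
\item[$(3)$] Saturated sub $B$-pairs and their quotients carry the induced filtrations. The jumps for $W(\eta)$ are the $w_\sigma(\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (B5), two rank one objects over $B_{\dR}\otimes_{K,\sigma}E$ whose weights differ modulo $\Z$ have no non-zero morphisms or extensions. The same holds over $B^+_{\dR}\otimes_{K,\sigma}E$. Hence $(B_{\dR}\otimes M)_\sigma$ splits functorially as $\bigoplus_\kappa M_{\sigma,\kappa}$, and every stable lattice splits accordingly. For each $\kappa$ which appears, choose a character $\eta$ with $w_\sigma(\eta)\in\kappa$. Define $D_{\sigma,\kappa}(M)$ by applying $D_{\mathrm{pdR}}$ to the twist of $M_{\sigma,\kappa}$ by $W_{\dR}(\eta^{-1})_\sigma$, and put $\Fil_{\sigma,\ell}:=\Fil^{w_\sigma(\eta)-\ell}$. The assertions follow from (B6).
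\end{proof}

\subsection{A normal form for the obstructions.}
Let $Q$ be the quiver with vertex set $\mathcal X$ and the following arrows from $c$ to $c'$.
\begin{itemize}
\item One arrow $\nu_\sigma^{c',c}$ for each $\sigma$ with $c\sim_\sigma c'$. We put $\nu_\sigma:=\sum_{c,c'}\nu_\sigma^{c',c}$.
\item One \emph{plain} arrow for each $\sigma$ with $c\not\sim_\sigma c'$.
\item One plain arrow $F$ if $c'=c$, and one plain arrow $N$ if $c'=c\epsilon$.
\end{itemize}
A \emph{filtered representation} is a finite dimensional nilpotent representation $D=\bigoplus_cD_c$ of $Q$ over $E$, with a finite increasing $\nu_\sigma$-stable filtration $(\Fil_{\sigma,\ell})_{\ell\in\kappa}$ on $\bigoplus_{w_\sigma(c)=\kappa}D_c$ for all $\sigma,\kappa$. Paths are composed from right to left.

\begin{prop}\label{model}
For each $c\in\mathcal X$ with $c\epsilon\in\mathcal X$ there is a relation
\begin{equation}\label{rel}
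R_c^0:=\sum_\sigma\lambda_{c,\sigma}\nu_\sigma^{c\epsilon,c}+\sum_y y^*y=0
\end{equation}
such that the $B$-pairs with $W_e\in\mathcal C$ are equivalent to the filtered representations satisfying these relations. Here $\lambda_{c,\sigma}\in E^\times$, $y$ runs over the plain arrows with source $c$, and $y^*$ is a linear combination of plain arrows from the target of $y$ to $c\epsilon$.

Saturated sub $B$-pairs and their quotients correspond to subrepresentations and quotients with the induced filtrations. The pair $W(\eta)$ corresponds to a line at the vertex $[\eta]$ with jumps $w_\sigma(\eta)$. A $B$-pair is de Rham if and only if its weights are integers and all $\nu_\sigma$ vanish.
\end{prop}

\begin{proof}
\emph{Generators.} We use Gabriel's description of categories of finite length \cite[Chapter IV]{Ga}. The category $\mathcal C$ is that of finite dimensional discrete modules over a pseudo-compact $E$-algebra $\Lambda$, whose radical $\mathfrak r$ satisfies $\Lambda/\mathfrak r=E^{\mathcal X}$. Choose orthogonal idempotents $\iota_c$ lifting those of $E^{\mathcal X}$. Then $\iota_{c'}(\mathfrak r/\mathfrak r^2)\iota_c$ is dual to $T:=\Ext^1(S_c,S_{c'})$. An exact $E$-linear functor to finite dimensional spaces is pro-represented by a projective, so it is a sum of functors $M\mapsto\iota_cM$. We may therefore choose isomorphisms
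\begin{equation}\label{fib}
D_{\sigma,\kappa}(M)\cong\bigoplus_{w_\sigma(c)=\kappa}\iota_cM.
\end{equation}
Each $\nu_\sigma$ becomes an element of $\mathfrak r$, with components $\nu_\sigma^{c',c}$ for $c\sim_\sigma c'$.

Fix $c,c'$ and a subset $\Sigma'$ of $\Sigma_0:=\{\sigma\mid c\sim_\sigma c'\}$. Choose $\eta\in c'/c$ with weight $1$ on $\Sigma'$ and weight $0$ on $\Sigma_0\setminus\Sigma'$. By (B4) and (B5) there is an exact sequence
\[
0\to\HH^0(W(\eta))\to\Hom(S_c,S_{c'})\to E^{\Sigma'}\to\HH^1(W(\eta))\to T\xrightarrow{f}E^{\Sigma'}.
\]
By (B6), the components of $f$ are, up to non-zero scalars, the linear forms given by the $\nu_\sigma^{c',c}$. The Euler characteristic formula gives
\[
\dim T+\dim\mathrm{Cok}(f)=d+\dim\Hom(S_c,S_{c'})+\dim\HH^2(W(\eta)).
\]
Taking $\Sigma'=\emptyset$ shows that $\dim T$ is $d+1$ if $c=c'$ and $d$ otherwise. It follows that $f$ is surjective, except when $c'=c\epsilon$ and $\Sigma'=\Sigma$, where its cokernel is a line. So the $\nu_\sigma^{c',c}$ are linearly independent modulo $\mathfrak r^2$ if $c'\neq c\epsilon$. If $c'=c\epsilon$, they satisfy exactly one linear relation, and all its coefficients $\lambda_{c,\sigma}$ are non-zero.

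The codimension of their span is thus the number of plain arrows from $c$ to $c'$. We send the plain arrows to lifts of a basis of a complement. This defines a surjection $\rho:\Pi\to\Lambda$ from the completed path algebra of $Q$.

\smallskip
\emph{Relations.} We first show that $\Ext^1_{\mathcal C}(S,-)$ is right exact for $S$ simple. Choose one element of each $\kappa$, and give every $D_{\sigma,\kappa}(M)$ the filtration with a single jump at that element. This defines an exact functor $M\mapsto\widetilde M$ to $B$-pairs. No rank one constituent of $\widetilde M\otimes\widetilde S^\vee$ is dominant, so its $\HH^2$ vanishes. Right exactness follows from (B4).

Let $Q'$ be obtained from $Q$ by deleting one arrow $\nu_\sigma^{c\epsilon,c}$ for each $c$ with $c\epsilon\in\mathcal X$. Its arrows give a basis of $\mathfrak r/\mathfrak r^2$. So $\mathcal C$ is a full subcategory of the nilpotent representations of $Q'$, with the same simple objects and the same $\Ext^1$ between them. The map $\Ext^1_{\mathcal C}(S,M)\to\Ext^1_{Q'}(S,M)$ is surjective, by induction on the length of $M$. Indeed, let $M/M'$ be simple. By right exactness, any class can be corrected by a class from $\mathcal C$ so that it comes from $\Ext^1_{Q'}(S,M')$. Hence $\mathcal C$ contains every nilpotent representation of $Q'$, and $\Lambda$ is the completed path algebra of $Q'$.

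Expressing the deleted arrows by the others, we find generators $R_c\in\iota_{c\epsilon}\Pi\iota_c$ of the closed ideal $\mathrm{Ker}(\rho)$. Give the plain arrows degree $1$ and the arrows $\nu$ degree $2$. Then $R_c$ is an expression $R_c^0$ of the shape (\ref{rel}) plus terms of degree $\geq3$.

\smallskip
\emph{Non-degeneracy.} We claim that the $y^*$, for the plain arrows $y:c\to c'$, are linearly independent. Suppose that $\sum t_yy^*=0$ with $(t_y)\neq0$. Choose $\eta_3\in c$ and $\eta_2\in c'$ with equal weights on $\Sigma_0$, and put $\eta_1:=\eta_3\chi$. The representation $Ee_2\oplus Ee_3$ with $ye_3=t_ye_2$, and all other arrows zero, defines a non-split extension
\[
0\to W(\eta_2)\to W'\to W(\eta_3)\to0.
\]
Take any class in $\Ext^1(W(\eta_2),W(\eta_1))$, and let $Ee_1\oplus Ee_2$ be its filtered representation. All $\nu_\sigma$ vanish on it. This is clear for $\sigma\notin\Sigma_0$. For $\sigma\in\Sigma_0$, the nilpotent map $\nu_\sigma$ preserves the two distinct lines $Ee_1$ and $\Fil_{\sigma,w_\sigma(\eta_2)}$.

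Adjoin $e_3$ with $ye_3=t_ye_2$ and take the direct sum filtrations. The only relation to check is $R_ce_3=\sum t_yy^*e_2=0$. Thus
\[
\Ext^1(W',W(\eta_1))\to\Ext^1(W(\eta_2),W(\eta_1))
\]
is surjective. The three groups $\HH^2$ which follow in the long exact sequence then form a short exact sequence. By duality,
\[
\dim\Hom(W(\eta_3),W')=\dim\Hom(W(\eta_3),W(\eta_2))+1.
\]
So $W'$ splits, a contradiction.

\smallskip
\emph{Removal of the higher terms.} Call a continuous automorphism $\alpha$ of $\Pi$ fixing the $\iota_c$ \emph{permissible} if $\alpha(y)-y$ has degree $\geq2$ for plain $y$, and $\alpha(\nu_\sigma)=g_\sigma\nu_\sigma g_\sigma^{-1}$, where $g_\sigma-1$ is a series of paths of positive degree with $\sim_\sigma$-equivalent ends. Replacing $\rho$ by $\rho\alpha^{-1}$ only changes the choice of the plain arrows and of the isomorphisms (\ref{fib}). It suffices to find a permissible $\alpha$ with $\alpha(R_c)=R_c^0$ for all $c$.

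Let $m\geq3$. Consider a permissible substitution
\[
y\mapsto y+\beta_y,\qquad\nu_\sigma\mapsto(1+\beta_\sigma)\nu_\sigma(1+\beta_\sigma)^{-1},
\]
with $\beta_y$ homogeneous of degree $m-1$ and $\beta_\sigma$ homogeneous of degree $m-2$. It fixes the terms of degree $<m$ in $\sum_cR_c$. It changes the terms of degree $m$ by an element $\partial(\beta)$, linear in $\beta$, of the space spanned by the paths of degree $m$ from some $c$ to $c\epsilon$. We show that $\partial$ is surjective.

Write such a path as $\gamma z$, where $z:c\to c'$ is its first arrow. The path $\gamma$ has positive degree. If $z=\nu_\sigma^{c',c}$, the choice $\beta_\sigma=\gamma$ gives
\[
\partial(\beta)=\lambda_{c,\sigma}\gamma z-\lambda_{c',\sigma}\nu_\sigma^{c'\epsilon,c\epsilon}\gamma.
\]
If $z$ is plain, non-degeneracy lets us add multiples of $\gamma$ to the plain arrows $c'\to c\epsilon$ so that $z^*\mapsto z^*+\gamma$, while $y^*$ is fixed for the other plain $y:c\to c'$. Then $\partial(\beta)$ is $\gamma z$ plus a combination of paths $z'\gamma$ with $z':c\epsilon\to c'\epsilon$. In both cases the additional terms are absent if $c'\epsilon\notin\mathcal X$.

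So, modulo the image of $\partial$, a path through the vertices $(c_0,c_1,\dots,c_r=c_0\epsilon)$ is a combination of paths through $(c_1,\dots,c_r,c_1\epsilon)$. After $r$ such steps all vertices have been multiplied by $\epsilon$. Since $\mathcal X$ is finite and $\epsilon$ has infinite order, we eventually reach zero. Thus $\partial$ is surjective.

We can therefore remove the terms of degree $3,4,\dots$ in turn. The composites converge to the required permissible $\alpha$. The remaining assertions follow from Lemma \ref{latt} and (B6).
\end{proof}

\section{Calculations of sub $B$-pairs of a triangulated $B$-pair.}

From now on we fix $\delta$ and take $\mathcal X=\{[\delta_1],\dots,[\delta_n]\}$. We write $i\sim_\sigma j$ and $i\sim j$ for the corresponding relations between $[\delta_i]$ and $[\delta_j]$. For $i\sim j$ put $a_{ij}:=a(\delta_i/\delta_j)\in\Q$. Put $u(J):=\sum_{j\in J}u(\delta_j)$ and $w_\sigma(J):=\sum_{j\in J}w_\sigma(\delta_j)$.

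\subsection{Triangulations in terms of matrices.}
Let $\mathcal U_\sigma$ be the group of unipotent upper triangular matrices whose $(i,j)$ entry vanishes unless $i\sim_\sigma j$. For $\ell\in E$ put
\[
C_{\sigma,\ell}:=\{i\mid\ell-w_\sigma(\delta_i)\in\Z\},\qquad
L_{\sigma,\ell}:=\{i\mid\ell-w_\sigma(\delta_i)\in\Z_{\geq0}\}.
\]
Let $D=E^n$, with $e_i$ placed at the vertex $[\delta_i]$, and let $D_J$ be the span of the $e_j$ with $j\in J$. By Proposition \ref{model}, the $B$-pairs having a triangulation with parameter $\delta$ are those given by the following data, subject to (\ref{rel}).
\begin{itemize}
\item A strictly upper triangular action of each plain arrow.
\item Matrices $b_\sigma\in\mathcal U_\sigma$, which define $\Fil_{\sigma,\ell}:=b_\sigma D_{L_{\sigma,\ell}}$.
\item Matrices $\nu_\sigma$ such that $b_\sigma^{-1}\nu_\sigma b_\sigma$ is a combination of the $e_{ij}$ with $i<j$ and $w_\sigma(\delta_i/\delta_j)\in\Z_{\leq0}$.
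\end{itemize}
Indeed, take a homogeneous basis adapted to the triangulation, and let $b_\sigma e_i$ be a lift of $e_i\bmod D_{[1,i-1]}$ to $\Fil_{\sigma,w_\sigma(\delta_i)}$. If $D_J$ is a subrepresentation, we write $W_J$ for the corresponding saturated sub $B$-pair.

A set $J$ is \emph{closed} under a set $P$ of pairs if $(i,j)\in P$ and $j\in J$ imply $i\in J$.

\begin{lemma}\label{build}
Let $b_\sigma,\nu_\sigma$ be as above, and let $\Gamma$ be a set of pairs $i<j$ with $i\not\sim j$. Suppose that, for every cyclotomic pair $(i,j)$,
\begin{itemize}
\item[$(1)$] $\sum_\sigma\lambda_{[\delta_j],\sigma}(\nu_\sigma)_{ij}=0$,
\item[$(2)$] there is no $m$ with $(i,m),(m,j)\in\Gamma$.
\end{itemize}
Then these data extend to a $B$-pair with parameter $\delta$ in which every saturated sub $B$-pair is a $W_J$, with $J$ closed under $\Gamma$ and under the supports of the $\nu_\sigma$.
\end{lemma}
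\begin{proof}
Put $N=0$. Let $F$ send each $e_j$ to the preceding basis vector at the same vertex, or to $0$ if there is none. For $c\not\sim c'$, let one plain arrow $c\to c'$ act by $\sum e_{ij}$, summed over the $(i,j)\in\Gamma$ with $[\delta_j]=c$ and $[\delta_i]=c'$. Let the others act by $0$. A term $y^*y$ in (\ref{rel}) either contains $N$ or vanishes by (2). So (1) gives the relations. As $F$ is a single Jordan block at each vertex, every subrepresentation is a $D_J$.
\end{proof}

A \emph{shift} is a family $\mathbf L'=(L'_{\sigma,\ell})$ with $L'_{\sigma,\ell}\subset C_{\sigma,\ell}$ and $L'_{\sigma,\ell}\leq L_{\sigma,\ell}$. For almost all $(\sigma,\ell)$ the set $L_{\sigma,\ell}$ is empty or equal to $C_{\sigma,\ell}$. Hence there are finitely many shifts, and we can define
\[
\zeta(\mathbf L'):=\sum_{\sigma,\ell}(\one_{L_{\sigma,\ell}}-\one_{L'_{\sigma,\ell}})\in\Z^n.
\]
Let $\Delta_{I,J}(b)$ be the minor of $b$ with rows $I$ and columns $J$. For $b$ upper triangular it vanishes unless $I\leq J$. If $I\leq J$ and $j\mapsto j'$ is a bijection $J\setminus I\to I\setminus J$ with $j'<j$, then
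\begin{equation}\label{minor}
\Delta_{I,J}\Big(1+\sum_je_{j'j}\Big)=\pm1.
\end{equation}

\begin{lemma}\label{deg}
Suppose that $D_J$ is a subrepresentation.
\begin{itemize}
\item[$(1)$] We have $u(W_J)=u(J)+\sum_\sigma k_\sigma$, where
\[
k_\sigma=\max\{w_\sigma(J')-w_\sigma(J)\mid\Delta_{J',J}(b_\sigma^{-1})\neq0\}\in\Z_{\geq0}.
\]
\item[$(2)$] If $\mathbf L'$ is a shift with $\Delta_{L'_{\sigma,\ell},L_{\sigma,\ell}}(b_\sigma)\neq0$ for all $\sigma,\ell$, then $u(W_J)\geq u(J)+\zeta(\mathbf L')(J)$.
\end{itemize}
\end{lemma}
\begin{proof}
The character of $\det W_J$ is $\prod_{j\in J}\delta_j\cdot\prod_\sigma\sigma^{k_\sigma}$, where $w_\sigma(J)+k_\sigma$ is the sum of the jumps of $\Fil_\sigma$ on $D_J$. Expanding $\bigwedge_{j\in J}e_j$ in the basis $(b_\sigma e_i)$ gives (1). Counting the jumps level by level gives
\[
k_\sigma=\sum_\ell\big(|J\cap L_{\sigma,\ell}|-\dim(D_J\cap\Fil_{\sigma,\ell})\big).
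\]
In (2), the coordinate projection $\Fil_{\sigma,\ell}\to D_{L'_{\sigma,\ell}}$ is injective. Hence $\dim(D_J\cap\Fil_{\sigma,\ell})\leq|J\cap L'_{\sigma,\ell}|$.
\end{proof}

\begin{rem}
For $n=2$ and $J=\{2\}$, (1) gives $u(\delta_2)+\sum w_\sigma(\delta_1/\delta_2)$, summed over the $\sigma$ with positive integral weight and $(b_\sigma)_{12}\neq0$. This is the quantity in \cite[Theorem 3.4]{Na}.
\end{rem}

\subsection{The necessary condition.}
If $\tau$ preserves the blocks and $J=\tau([1,m])$, then
\begin{equation}\label{Um}
U_m(\delta^\tau)=u(J)+\sum_\sigma\big(w_\sigma([1,m])-w_\sigma(J)\big)
=\sum_{j\in J}a(\delta_j)+\sum_\sigma w_\sigma([1,m]).
\end{equation}
In particular $U_m(\delta^\flat)=\min_\tau U_m(\delta^\tau)$, and $U_n(\delta^\tau)$ does not depend on $\tau$.

\begin{prop}\label{nec}
Let $W$ have a triangulation with parameter $\delta$. For every $m$ it has a saturated sub $B$-pair $W'$ of rank $m$ with $u(W')\leq U_m(\delta^\flat)$. In particular, if $\delta$ occurs then $\delta^\flat\in S^+$.
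\end{prop}
\begin{proof}
Let $B=[m_0+1,m_1]$ be the block of $m$. Order $B$ by increasing $a(\delta_i)$, breaking ties by the index. Let $J$ be the union of $[1,m_0]$ and the first $m-m_0$ elements of $B$ in this order.

The $B\times B$ submatrix of $b_\sigma^{-1}\nu_\sigma b_\sigma$ vanishes. Since $B$ is an interval, so does that of $\nu_\sigma$. A plain arrow can have a non-zero entry at $(i,j)\in B\times B$ only if it is $F$ or $N$. Then $i<j$ and $a_{ij}\in\{0,-d\}$, so $i$ precedes $j$ in our order. Hence $D_J$ is a subrepresentation.

Any $J'\leq J$ lies between $[1,m_0]$ and $[1,m_1]$, and the weights decrease along $B$. So Lemma \ref{deg} (1) and (\ref{Um}) give $u(W_J)\leq U_m(\delta^\flat)$. The last assertion follows from (B3).
\end{proof}

\section{Parameters of split trianguline $E$-representations.}

The converse of Proposition \ref{nec} is the case $\mu=0$ of the following proposition, which we prove in the next two subsections.

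\begin{prop}\label{exist}
Let $\mu\in\Q$. Suppose that $\delta$ has no bad boundary and that $U_m(\delta^\flat)\geq m\mu$ for all $m$, with equality for $m=n$. Then there is a $B$-pair $W$ with parameter $\delta$ such that $u(W')\geq\mu\,\mathrm{rank}\,W'$ for every saturated $W'\subset W$.
\end{prop}

\subsection{A height function.}
Write $k\ll l$ if the block of $k$ comes strictly before the block of $l$. Put $v:=(u(\delta_i)-\mu)_i$, and let $M$ be a common denominator of its coordinates. Fix $0<\theta<1$ so small that $\theta|v(J)|<1/M$ for all $J$, and that
\[
a'_{ij}:=a_{ij}-\theta u(\delta_i/\delta_j)
\]
is negative whenever $i\sim j$ and $a_{ij}<0$. Note that $a'_{ij}$ is also negative if $i<j$ lie in one block and $a_{ij}=0$, since then $u(\delta_i/\delta_j)=\sum_\sigma w_\sigma(\delta_i/\delta_j)>0$.

\begin{lemma}\label{LP}
There are $x\in\R^n$, real numbers $\phi_{kl}\geq0$ for $k\ll l$, a set $\mathcal L$ of shifts, and $h\in\Z^n$ with the following properties.
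\begin{itemize}
\item[$\mathrm{(a)}$] $x=\sum\phi_{kl}(\one_k-\one_l)$, and $x-(1-\theta)v$ is a convex combination of the $\zeta(\mathbf L')$ with $\mathbf L'\in\mathcal L$.
\item[$\mathrm{(b)}$] $h_k-h_l\leq1$ for $k\ll l$, with equality if $\phi_{kl}>0$.
\item[$\mathrm{(c)}$] For $\mathbf L'\in\mathcal L$ and all $\sigma,\ell$, there is a bijection $j\mapsto j'$ from $L_{\sigma,\ell}\setminus L'_{\sigma,\ell}$ to $L'_{\sigma,\ell}\setminus L_{\sigma,\ell}$ with $j'<j$ and $h_{j'}\geq h_j$.
\item[$\mathrm{(d)}$] Suppose that $i\sim j$, and that $i<j$ or $i,j$ lie in one block. If $h_i>h_j$, then $x_i\geq0\geq x_j$ and $a'_{ij}\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the subscripts of $L_{\sigma,\ell}$. For $i\sim j$ we have
\begin{equation}\label{count}
\sum_{\sigma,\ell}\big(\one_L(i)-\one_L(j)\big)=-\sum_\sigma w_\sigma(\delta_i/\delta_j).
\end{equation}
Each $L$ meets each block in a final segment, possibly empty. So the inequalities defining $L'\leq L$ need only be tested at the ends of the blocks. In particular, permutations preserving the blocks carry shifts to shifts.

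Let $Z$ be the convex hull of all the $\zeta(\mathbf L')$. It contains $0$. Let $C$ be the cone generated by the $\one_k-\one_l$ with $k\ll l$. We claim that $v+Z$ meets $C$. Otherwise there is $f\in\R^n$ with $f_k\geq f_l$ for $k\ll l$ and with $\langle f,v+\zeta\rangle<0$ for all $\zeta\in Z$. Choose $\tau$ preserving the blocks with $f_{\tau(1)}\geq\dots\geq f_{\tau(n)}$, and let $\zeta$ be attached to the shift $(\tau(L))$. By (\ref{count}), $(v+\zeta)_{\tau(i)}=u(\delta_i^\tau)-\mu$. Summation by parts gives the contradiction
\[
\langle f,v+\zeta\rangle=\sum_{m<n}(f_{\tau(m)}-f_{\tau(m+1)})(U_m(\delta^\tau)-m\mu)\geq0.
\]

Since $0\in Z$, the set $(1-\theta)v+Z$ also meets $C$. Minimize $\sum\phi_{kl}$ subject to
\[
\phi_{kl}\geq0,\qquad\zeta\in Z,\qquad\sum_{k\ll l}\phi_{kl}(\one_k-\one_l)=(1-\theta)v+\zeta.
\]
Fix an optimal solution and let $x$ be the common value of the two sides. Write $\zeta$ as a convex combination of vectors $\zeta(\mathbf L')$ with positive coefficients. This defines $\mathcal L$ and gives (a).

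By linear programming duality there is $h\in\R^n$ such that our solution minimizes
\[
\sum\phi_{kl}(1-h_k+h_l)+\langle h,\zeta\rangle
\]
over all $\phi\geq0$ and $\zeta\in Z$. This gives (b). It also shows that every member $L'$ of a shift in $\mathcal L$ maximizes $h(L')$ among the subsets $L'\leq L$ of $C_{\sigma,\ell}$. Take any bijection $L\setminus L'\to L'\setminus L$ with $j'<j$. Replacing one $j'$ by $j$ keeps $L'\leq L$, so $h_{j'}\geq h_j$. This gives (c). For $i,j$ as in (d), replacing $j\in L'$ by $i\notin L'$ also keeps $L'\leq L$. Hence
\begin{equation}\label{mono}
h_i>h_j\ \Longrightarrow\ \one_{L'}(i)\geq\one_{L'}(j).
\end{equation}
Properties (b), (c) and (\ref{mono}) survive when every $h_i$ is replaced by $\lfloor h_i\rfloor$. We make this replacement.

It remains to prove (d). If $x_i<0$, then $\phi_{ki}>0$ for some $k$. Then $k\ll j$ and $h_k=h_i+1\geq h_j+2$, contradicting (b). If $x_j>0$, then $\phi_{jl}>0$ for some $l$. Then $i\ll l$ and $h_i\geq h_l+2$, again contradicting (b). Finally, (\ref{count}) and (\ref{mono}) give
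\[
0\leq x_i-x_j\leq(1-\theta)u(\delta_i/\delta_j)-\sum_\sigma w_\sigma(\delta_i/\delta_j)=a'_{ij}.\qedhere
\]
\end{proof}

We fix these data. By the choice of $\theta$, the number $a'_{ij}$ is negative for each cyclotomic pair. So are $a'_{i,i_s}$ for $i\neq i_s$ in the block of $s$, and $a'_{j_s,j}$ for $j\neq j_s$ in the block of $s+1$. Thus (d) has the following consequences.
\begin{itemize}
\item[(e)] $h_i\leq h_j$ for every cyclotomic pair $(i,j)$.
\item[(f)] For every boundary $s$, the maximum of $h$ on the block of $s$ is attained at $i_s$. Its minimum on the block of $s+1$ is attained at $j_s$.
\end{itemize}

\subsection{Construction of the $B$-pair.}
Call $(k,l)$ \emph{tight} if $k\ll l$, $h_k=h_l+1$ and $x_k>0>x_l$. By (b), we cannot have both $\phi_{kl}>0$ and $\phi_{lm}>0$. So all pairs in the support of $\phi$ are tight, and
\begin{equation}\label{total}
\sum_{x_k>0}x_k=\sum\phi_{kl}=\langle h,x\rangle.
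\end{equation}
Let $P_1$ be the set of tight pairs $(k,l)$ such that $m\sim k$ for all $m\in[k,l]$. Let $P_2$ be the set of pairs $i<j$ with $i\not\sim j$ and $h_i\geq h_j$. We realize $P_1$ by the $\nu_\sigma$, and a part of $P_2$ by plain arrows.

\begin{lemma}\label{nu}
There are matrices $b_\sigma,\nu_\sigma$ over $E$ as in \S2.1 such that
\begin{itemize}
\item[$(1)$] $(\nu_\sigma)_{ij}=0$ for every $\sigma$ and every cyclotomic pair $(i,j)$,
\item[$(2)$] $\Delta_{L'_{\sigma,\ell},L_{\sigma,\ell}}(b_\sigma)\neq0$ for every $\mathbf L'\in\mathcal L$ and all $\sigma,\ell$,
\item[$(3)$] every pair in $P_1$ lies in the support of some $\nu_\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a boundary \emph{crossed} if a cyclotomic pair crosses it. Among the triples $(\sigma,i,j)$ with $i<j$, $i\sim j$ and $w_\sigma(\delta_i/\delta_j)\leq0$, we consider two subsets.
\begin{itemize}
\item $A_1$ consists of those with $(i,j)=(s,s+1)$ for a boundary $s$ which is not crossed.
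\item $A_2$ consists of those with $h_i>h_j$ such that $i$ is in the block of $s$ and $j$ is in the block of $s+1$, for a crossed boundary $s$.
\end{itemize}
Let $\mathcal U'_\sigma\subset\mathcal U_\sigma$ be the subgroup of matrices whose $(i,j)$ entry vanishes unless $h_i\geq h_j$. Let $\mathcal U''_\sigma\subset\mathcal U_\sigma$ consist of the matrices whose $i$-th column and $j$-th row are those of the identity, for every $(\sigma',i,j)\in A_2$. Such matrices commute with these $e_{ij}$. Put
\[
b_\sigma:=b'_\sigma b''_\sigma,\qquad
\nu_\sigma:=\sum_{(\sigma,i,j)\in A_1\cup A_2}t_{\sigma,i,j}\,b_\sigma e_{ij}b_\sigma^{-1},
\]
with $b'_\sigma\in\mathcal U'_\sigma$, $b''_\sigma\in\mathcal U''_\sigma$ and $t_{\sigma,i,j}\in E$.

A term from $A_1$ is supported on pairs $k\leq s<l$, and these are not cyclotomic. A term from $A_2$ is a multiple of $b'_\sigma e_{ij}{b'_\sigma}^{-1}$. It is supported on pairs $(k,l)$ with $h_k\geq h_i>h_j\geq h_l$, and these are not cyclotomic by (e). So (1) holds for every choice.

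The choices form an affine space over the infinite field $E$. Conditions (2) and (3) ask that finitely many polynomials do not vanish. It is therefore enough to show that each polynomial is non-zero. For a minor in (2), take $b''_\sigma=1$ and $b'_\sigma=1+\sum e_{j'j}$ with the bijection from (c), and use (\ref{minor}).

For (3), let $(k,l)\in P_1$, and let $B_0,\dots,B_r$ be the consecutive blocks with $k\in B_0$ and $l\in B_r$. By (b), we have $h\leq h_k$ on $B_0,\dots,B_{r-1}$ and $h\geq h_l$ on $B_1,\dots,B_r$. Let $q<r$ be maximal such that $h$ takes the value $h_k$ on $B_q$. As $h$ is integral and $h_k=h_l+1$, it takes the value $h_l$ on $B_{q+1}$. Let $s$ be the boundary between these two blocks. For $k\leq i<j\leq l$ put
\[
g_{ij}:=1+e_{ki}+e_{jl},
\]
omitting $e_{ki}$ if $k=i$ and omitting $e_{jl}$ if $j=l$. The $(k,l)$ entry of $g_{ij}e_{ij}g_{ij}^{-1}$ is $\pm1$.

Suppose first that $s$ is crossed. Since $s$ is not bad, there is $\sigma$ with $w_\sigma(\delta_{i_s}/\delta_{j_s})\leq0$. Put $i:=\max(k,i_s)\in B_q$ and $j:=\min(l,j_s)\in B_{q+1}$. By (f), $h_i=h_k$ and $h_j=h_l$. The weights decrease along blocks, so $w_\sigma(\delta_i/\delta_j)\leq0$. Thus $(\sigma,i,j)\in A_2$ and $g_{ij}\in\mathcal U'_\sigma$. Take $b'_\sigma=g_{ij}$, $b''_\sigma=1$, $t_{\sigma,i,j}=1$ and all other $t$ zero. Then $(\nu_\sigma)_{kl}\neq0$.

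Suppose next that $s$ is not crossed. Since $s\sim s+1$, some $(\sigma,s,s+1)$ lies in $A_1$. Let $(\sigma',i,j)\in A_2$. Then $i\neq s$ and $j\neq s+1$, because $s$ is not crossed. Also $i\neq l$ and $j\neq k$, because $x_i\geq0\geq x_j$ by (d). Hence $g_{s,s+1}\in\mathcal U''_\sigma$. Take $b'_\sigma=1$, $b''_\sigma=g_{s,s+1}$, $t_{\sigma,s,s+1}=1$ and all other $t$ zero. Again $(\nu_\sigma)_{kl}\neq0$.
\end{proof}

\begin{lemma}\label{flow}
We can write $x=\sum\psi_{ij}(\one_i-\one_j)$, with $\psi\geq0$ supported on $P_1\cup P_2$, so that $\psi_{im}\psi_{mj}=0$ for every cyclotomic pair $(i,j)$ and every $m$.
\end{lemma}
\begin{proof}
A \emph{chain} is an increasing sequence of indices whose consecutive pairs lie in $P_1\cup P_2$. Along a chain, $h$ decreases weakly and the block changes at each step.

Every tight pair $(k,l)$ is joined by a chain with at most two steps. Indeed, if $(k,l)\notin P_1\cup P_2$, then $k\sim l$ and there is $m\not\sim k$ between them. We have $k\ll m\ll l$, so $h_k\geq h_m\geq h_l$ by (b), and $(k,m),(m,l)\in P_2$. By (a), $x$ therefore has an expression with $\psi\geq0$ supported on $P_1\cup P_2$. Choose one with $\sum\psi_{ij}$ minimal.

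Suppose that $\psi_{im}\psi_{mj}>0$ for a cyclotomic pair $(i,j)$. By (e), $h_i=h_m=h_j$. Extend $(i,m,j)$ to a maximal chain $\gamma$ in the support of $\psi$, going from $k$ to $l$. By maximality, $x_k>0>x_l$.

We can write $\psi$ as a positive combination of chains which start where $x>0$ and end where $x<0$, with $\gamma$ among them. To do so, subtract a small multiple of $\gamma$ and apply the usual decomposition of an acyclic flow to the rest. The coefficients add up to $\sum_{x_r>0}x_r$, which is $\langle h,x\rangle$ by (\ref{total}). By (b), $h$ drops by at most $1$ along each chain. So it drops by exactly $1$ along each of them.

Hence $(k,l)$ is tight. Since $h_i=h_j$, the chain $\gamma$ has at least three steps. Replacing a small multiple of $\gamma$ by a chain with at most two steps lowers $\sum\psi_{ij}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
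Apply Lemma \ref{build} to the matrices of Lemma \ref{nu} and to $\Gamma:=P_2\cap\mathrm{supp}\,\psi$. Every saturated sub $B$-pair of the resulting $W$ is a $W_J$ with $J$ closed under the support of $\psi$. Hence $x(J)\geq0$. Lemma \ref{deg} (2) applies to every shift in $\mathcal L$. Taking the convex combination in (a), we get
\[
u(W_J)-\mu|J|\ \geq\ v(J)+x(J)-(1-\theta)v(J)\ \geq\ \theta v(J)\ >\ -1/M.
\]
The left side lies in $\frac1M\Z$ by Lemma \ref{deg} (1), so it is non-negative.
\end{proof}

\subsection{The main theorem.}

\begin{thm}\label{main}
A parameter $\delta$ without bad boundary occurs if and only if $\delta^\flat\in S^+$. For every $\delta$, the four conditions of Theorem \ref{A} are equivalent.
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{nec}, Proposition \ref{exist} with $\mu=0$, and (B3). Applying it to $\delta^\flat$, which has no bad boundary, gives $(3)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ is Proposition \ref{nec}. Finally, $(3)\Leftrightarrow(4)$ follows from (\ref{Um}).
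\end{proof}

\begin{corollary}\label{num}
Let $\delta$ be any parameter. Some parameter with the same $w_\sigma(\delta_i)$ and $u(\delta_i)$ occurs if and only if $\delta^\flat\in S^+$.
\end{corollary}
\begin{proof}
The condition $\delta^\flat\in S^+$ depends only on these numbers. Twisting the $\delta_i$ by suitable unramified characters with values in $\mathcal O_E^\times$ preserves them and removes all cyclotomic pairs.
\end{proof}

We normalize the slope polygon of $W$ as the lower convex hull of the points $(\mathrm{rank}\,W',u(W'))$ for saturated $W'\subset W$.

\begin{corollary}\label{poly}
Let $\delta$ be any parameter, and let $P$ be the lower convex hull of the points $(m,U_m(\delta^\flat))$ for $0\leq m\leq n$. If the parameter of $W$ is a rearrangement of $\delta$, the slope polygon of $W$ lies on or below $P$. It equals $P$ for some $W$ with parameter $\delta^\flat$.
\end{corollary}
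\begin{proof}
The bound is Proposition \ref{nec}. Cut $\delta^\flat$ at the vertices of $P$. Each piece is sorted and satisfies the hypothesis of Proposition \ref{exist}, with $\mu$ the slope of the corresponding side. Take the direct sum of the resulting pure $B$-pairs.
\end{proof}

\subsection{Irreducibility.}
For $n=2$, the following may be compared with \cite[Proposition 3.6]{Na}.

\begin{prop}
If $\delta$ is a parameter of an irreducible $E$-representation, then $U_n(\delta)=0$ and $U_m(\delta^\flat)>0$ for $0<m<n$. The converse holds if every cyclotomic pair lies inside a block.
\end{prop}
\begin{proof}
By (B3), the subrepresentations of $V$ correspond to the saturated $W'\subset W(V)$ with $u(W')=0$. So the first assertion follows from Proposition \ref{nec}.

For the converse, no boundary is crossed. Let $\Gamma$ consist of all pairs $i<j$ with $i\not\sim j$. Take $b_\sigma\in\mathcal U_\sigma$ generic, and let $\nu_\sigma$ be a generic combination of the $b_\sigma e_{s,s+1}b_\sigma^{-1}$ with $s\sim s+1$ and $w_\sigma(\delta_s/\delta_{s+1})\leq0$. Then Lemma \ref{build} applies. If $k<l$ lie in adjacent blocks, $(k,l)$ belongs to $\Gamma$ or to the support of some $\nu_\sigma$. So every closed $J$ is $\tau([1,m])$ for some $m$ and some $\tau$ preserving the blocks. By Lemma \ref{deg} (1), (\ref{minor}) and (\ref{Um}), we get $u(W_J)\geq U_m(\delta^\tau)>0$ for $0<m<n$.
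\end{proof}

\section{De Rham representations and bad boundaries.}

\subsection{Parameters of de Rham representations.}
Suppose that $i\sim j$ for all $i,j$, and put
\[
g(J):=u(J)+\sum_\sigma\max_{J'\leq J}\big(w_\sigma(J')-w_\sigma(J)\big).
\]
Let $i<j$ with $j\in J$ and $i\notin J$. Since $(J\setminus\{j\})\cup\{i\}\leq J$, we have
\begin{equation}\label{swap}
g\big((J\setminus\{j\})\cup\{i\}\big)\leq g(J)+a_{ij}.
\end{equation}

\begin{thm}\label{dR}
Suppose that $i\sim j$ for all $i,j$. There is an \'etale $B$-pair with parameter $\delta$ and all $\nu_\sigma=0$ if and only if $U_n(\delta)=0$ and $g(J)\geq0$ for all $J$. In particular, a tuple $\delta$ is a parameter of a de Rham representation if and only if its weights are integers and these conditions hold.
\end{thm}
\begin{proof}
For sufficiency, apply Lemma \ref{build} with $\nu_\sigma=0$, $\Gamma=\emptyset$ and generic $b_\sigma$. By (\ref{minor}) and Lemma \ref{deg} (1), every $W_J$ has $u(W_J)=g(J)$.

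For necessity, choose among the minimizers of $g$ a set $J$ with $\sum_{j\in J}j$ minimal. The only plain arrows are $F$ and $N$. Their non-zero entries $(i,j)$ have $i<j$ and $a_{ij}\leq0$. By (\ref{swap}), $J$ is closed under such pairs. So $D_J$ is a subrepresentation, and $0\leq u(W_J)\leq g(J)$.
\end{proof}

\subsection{Dimension three.}

\begin{thm}\label{three}
The criterion of Theorem \ref{C} holds for $n=3$.
\end{thm}
\begin{proof}
Occurrence and the condition $\delta^\flat\in S^+$ are both preserved by the duality $\delta\mapsto(\delta_3^{-1},\delta_2^{-1},\delta_1^{-1})$.

Under condition (i), any $B$-pair with parameter $\delta$ has $\nu_\sigma=t_\sigma b_\sigma e_{23}b_\sigma^{-1}$, where $t_\sigma=0$ unless $w_\sigma(\delta_2/\delta_3)\leq0$. If $(2,3)$ is cyclotomic, the $(2,3)$ entry of (\ref{rel}) reads
\begin{equation}\label{t}
\sum_\sigma\lambda_{[\delta_3],\sigma}t_\sigma=0.
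\end{equation}
Moreover, when (i) holds and $U_3(\delta)=0$, condition (iii) says exactly that $g(\{2,3\})<0$.

If (i) and (ii) hold, (\ref{t}) forces all $\nu_\sigma$ to vanish. If (iii) also holds, $\delta$ does not occur, by Theorem \ref{dR}. With Proposition \ref{nec}, this proves necessity.

For sufficiency we may assume that $\delta$ has a bad boundary. Then the blocks have sizes $2$ and $1$, and by duality we may assume that they are $\{1,2\}$ and $\{3\}$. Badness means that (i) holds, that $a_{12}>0$, and that $(1,3)$ or $(2,3)$ is cyclotomic. In both cases $a_{23}<0$.

Since $\delta^\flat\in S^+$, the function $g$ is non-negative on $\{1\}$, $\{2\}$ and $\{1,2\}$. By (\ref{swap}) it is non-negative on $\{3\}$ and $\{1,3\}$. If $g(\{2,3\})\geq0$, then $\delta$ occurs by Theorem \ref{dR}.

Suppose that $g(\{2,3\})<0$. Then $a_{13}>0$ by (\ref{swap}), so $(2,3)$ is the only cyclotomic pair. Since (i) and (iii) hold, (ii) fails. So at least two $\sigma$ have $w_\sigma(\delta_2/\delta_3)\leq0$, and (\ref{t}) has a non-zero solution. Apply Lemma \ref{build} to it, with generic $b_\sigma$ and $\Gamma=\emptyset$. Some entry $(\nu_\sigma)_{13}=t_\sigma(b_\sigma)_{12}$ is non-zero, so $\{2,3\}$ is not closed. Every $W_J$ then has $u(W_J)=g(J)\geq0$, and $W$ is \'etale.
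\end{proof}

\begin{rem}
The exception is not vacuous. Let $K=\Q_p$ and let $z$ be the identity character. The parameter $\delta=(z^2|z|^{-1},|z|^2,|z|)$ has $u$-values $(3,-2,-1)$ and satisfies (i)--(iii), so it does not occur. Its sorted rearrangement $(z^2|z|^2,|z|^{-1},|z|)$ has $u$-values $(0,1,-1)$ and does occur.
\end{rem}

\subsection{Failure of convexity in dimension four.}

\begin{prop}\label{four}
Let $K=\Q_p$ and $m\in\{-1,0,1\}$. Let $\delta$ have weights $(5,1,4,0)$ and $u$-values
\[
(3-m,\ 4m,\ 3-m,\ -6-2m).
\]
Suppose that $\delta_1/\delta_3=\chi$, and that no other ratio $\delta_i/\delta_j$ with $i<j$ is algebraic or of cyclotomic type. Then $\delta$ occurs for $m=\pm1$ and does not occur for $m=0$.
\end{prop}
Such $\delta$ exist: multiply powers of $z$ by suitable unramified characters.
\begin{proof}
The only plain arrow which can act non-trivially is $N$, by a multiple of $e_{13}$. We have $\nu=t\,be_{23}b^{-1}$, and (\ref{rel}) reduces to $tb_{12}=0$.

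Let $m=0$. If $t=0$, then $D_{\{4\}}$ is a subrepresentation and $u(W_{\{4\}})\leq-6+5<0$. If $b_{12}=0$, then $be_2=e_2$, so $D_{\{2,4\}}$ is a subrepresentation. In Lemma \ref{deg} (1) only sets $J'$ containing $2$ contribute, and $u(W_{\{2,4\}})\leq-6+5<0$. So $\delta$ does not occur.

Let $m=-1$. Both $(\delta_1,\delta_2)$ and $(\delta_3,\delta_4)$ have $u$-values $(4,-4)$ and weight difference $4$. They occur by Theorem \ref{main}, and we take a direct sum.

Let $m=1$. Take $N=e_{13}$, $t=1$ and $b^{-1}=1+e_{14}+e_{34}$, so that $\nu=e_{23}+e_{24}$. The $u$-values are $(2,4,2,-8)$, so $u(W_J)\geq0$ whenever $4\notin J$. The other proper subrepresentations are given by $J=\{2,4\}$ and $J=\{1,2,4\}$. Taking $J'=\{1,2\}$ and $J'=\{1,2,3\}$ in Lemma \ref{deg} (1) gives $u(W_J)\geq-4+5$ and $u(W_J)\geq-2+4$ respectively. So $W$ is \'etale.
\end{proof}

\appendix
\section{List of notations}
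\begin{itemize}
\item[0.2:] $\Sigma$, $d$, $w_\sigma$, $u$, $a$, $U_m$, $S^+$, $\delta^\tau$, $\delta^\flat$, $i_s$, $j_s$, $J'\leq J$.
\item[1:] $\epsilon$, $\sim_\sigma$, $\sim$, $\mathcal X$, $\mathcal C$, $Q$, $\nu_\sigma$, $F$, $N$, $\lambda_{c,\sigma}$.
\item[2:] $a_{ij}$, $\mathcal U_\sigma$, $L_{\sigma,\ell}$, $b_\sigma$, $D_J$, $W_J$, $\zeta(\mathbf L')$, $\Delta_{I,J}$.
\item[3:] $\ll$, $v$, $\theta$, $x$, $h$, $\mathcal L$, $P_1$, $P_2$.
\item[4:] $g(J)$.
\end{itemize}

\end{document}
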